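\documentclass[10pt,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\RN}{\mathbb{R}}
\newcommand{\ZN}{\mathbb{Z}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\bG}{\boldsymbol{G}}

\begin{document}

\title{Sampling Bursty Pulse Streams with a Bounded Condition Number: A Sharp Threshold at the Rate of Innovation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the sampling rate at which pulse streams can be recovered with a noise amplification that does not grow with the number of pulses. The streams contain up to $M$ pulses with arbitrary real amplitudes and off-grid delays in $[0,\tau]$. The delays are at least one time unit apart, but may form bursts of any length. The rate of innovation is $\rho=2M/\tau$. For every $\epsilon>0$ and every smooth pulse with nonvanishing spectrum, we construct a linear sampler of rate $\rho+\epsilon$ whose condition number is bounded independently of $M$ and $\tau$. An algorithm based on linear algebra, convex programming and local fits attains the same robustness. By comparison, consecutive Fourier samples must be taken at the peak rate, and dimension counting for generic samplers asks for $2\rho$. The excess cannot be removed. If $\rho\le1/2$, then every linear sampler of rate exactly $\rho$ has condition number at least a constant times $2^{M/2}$, and any vanishing relative excess leaves the condition number unbounded. Our sampler encodes the stream as a meromorphic function on a Riemann surface glued along an expander graph. It also applies to point sources in the plane.
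\end{abstract}

\section{Introduction}

Signals with a finite rate of innovation (FRI) are described by finitely many parameters per time unit \cite{vmb}. The basic example is a stream of $M$ pulses of known shape, which has $M$ unknown amplitudes and $M$ unknown delays. The annihilating filter method recovers such a stream exactly from about $2M$ linear samples, and several acquisition systems operate at or near this rate \cite{dvb,tef,gte}. Their weakness is sensitivity to noise when many pulses crowd together.

Michaeli and Eldar \cite{me} placed stability at the center of the theory. They showed that if a sampler is stable and takes as many samples as there are parameters, then the least-squares (LS) objective has a single stationary point. Stability is a hypothesis in their work, and they note that it is hard to verify even for pulse streams. This leaves open at what rate stable sampling is actually possible. The real issue is whether the stability constants remain bounded as the number of pulses grows.

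One line of work answers this question for consecutive Fourier samples. Let the delays lie in an interval of length $\tau$ and be at least one unit apart. Moitra \cite{moitra} showed that about $2\tau$ real samples are needed and suffice. With fewer samples, a burst of pulses leads to exponential ill-conditioning (see also \cite{barnett}). Convex recovery \cite{cfg,fg} and local descent methods \cite{fc,kfl} are likewise analyzed with a number of samples proportional to $\tau$. These schemes pay for the peak density of pulses, however small $M$ is.

Another line of work uses generic or random samplers, whose cost is governed by $M$. Differences of two streams have $4M$ parameters, so dimension counting gives uniqueness once there are more than $4M$ samples \cite{syc}. Stability and efficient recovery have been obtained with further constant or logarithmic factors \cite{blum,ew,tbsr,wcxy}. Thus the schemes known to reach $2M$ samples are unstable, and the arguments that give stability need at least twice as many.

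In this paper we close this gap. We show that $2M+\epsilon\tau$ samples suffice for a condition number that depends only on $\epsilon$ and the pulse shape. The guarantee holds for all streams simultaneously and comes with a recovery algorithm. We also show that with exactly $2M$ samples, exponential ill-conditioning afflicts every linear sampler, not only Fourier sampling. Related instability near an injectivity threshold is known for random frames in phase retrieval \cite{why}.

The annihilating filter works because a rational function has no more zeros than poles. It is unstable because the size of such a function can change exponentially from one region of the sphere to another. We replace the sphere by a Riemann surface of large genus that is an expander. The count of zeros survives, at a cost proportional to the genus, while a meromorphic function now has roughly the same size on most of the surface. A few random samples take care of the remainder.

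Several ideas are borrowed. Passing to large genus to beat a random construction is the principle of algebraic-geometry codes \cite{tvz}, and our decoder is a robust analog of their error-locator decoding \cite{sv}. The series we use are classical \cite{burnside}. The link between a spectral gap and the degree of meromorphic functions goes back to Yang and Yau \cite{yy}, and the transfer of a gap from a graph to a surface appears in \cite{brooks}. Treating nearly sparse vectors separately from spread ones is standard in random matrix theory \cite{rv}. To our knowledge, these tools have not been combined for sampling before.

The result concerns what is possible in principle. Our constants grow very quickly as $\epsilon\to0$, and the sampling kernels are far from existing hardware.

Section~\ref{sec:setting} describes the setting, and Section~\ref{sec:lower} gives the lower bounds. The sampler is constructed in Section~\ref{sec:sampler} and the recovery algorithm in Section~\ref{sec:recovery}. Section~\ref{sec:plane} treats point sources in the plane.

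\section{Problem Setting}\label{sec:setting}

Vectors and matrices are set in bold, and $\|\cdot\|$ is the Euclidean, operator or $L_2$ norm. For a distribution $\mu$ on $\RN$ with Fourier transform $\hat\mu$, we write
\begin{equation}
\|\mu\|_{-s}^2=\frac1{2\pi}\int|\hat\mu(\omega)|^2(1+\omega^2)^{-s}\,d\omega .
\end{equation}
This norm is dual to that of the Sobolev space $H^s$. Zeros and poles are counted with multiplicity.

\subsection{Signal Model}

Let $g\in L_1(\RN)$ be a real pulse satisfying
\begin{equation}\label{eq:g}
0<|\hat g(\omega)|\le \frac{C_g}{1+\omega^2},\qquad \omega\in\RN .
\end{equation}
Gaussians and two-sided exponentials of any width qualify, so neighboring pulses may overlap. We call a finite atomic measure \emph{separated} if its atoms are at least $1$ apart. Any other minimal separation is handled by rescaling time. For $1\le M\le\tau+1$, the class $\XX_{M,\tau}$ consists of the signals
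\begin{equation}
x=g*\mu,\qquad \mu=\sum_m a_m\delta_{t_m},
\end{equation}
where $a_m\in\RN$ and $\mu$ is separated, with at most $M$ atoms, all in $[0,\tau]$. Its rate of innovation is $\rho=2M/\tau$. Within a burst, the local rate can be as high as $2$.

Ingham's inequalities \cite{ingham} state that for separated delays, the integral of $|\hat\mu|^2$ over any interval of length $4\pi$ lies between two absolute positive multiples of $\|\ba\|^2$. Together with \eqref{eq:g}, they give constants $0<A_g\le B_g$ such that
\begin{equation}\label{eq:riesz}
A_g\|\ba\|\le\|g*\mu\|\le B_g\|\ba\|
\end{equation}
for every separated $\mu$. We put $c_g=A_g/B_g$.

\subsection{Sampling Method}

A sampler is a linear map $S:L_2\to\RN^N$ whose coordinates are inner products with fixed kernels. Its rate is $N/\tau$. As in \cite{me,ld}, it is \emph{stable} if there are constants $0<\alpha\le\beta$ with
\begin{equation}\label{eq:stable}
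\alpha\|x_1-x_2\|\le\|Sx_1-Sx_2\|\le\beta\|x_1-x_2\|
\end{equation}
for all $x_1,x_2\in\XX_{M,\tau}$. The \emph{condition number} $\kappa(S)$ is the smallest possible ratio $\beta/\alpha$, and is infinite if $S$ is not stable.

A known memoryless distortion of the samples, with slope bounded above and below by positive constants, changes the condition number by a bounded factor. Our results therefore cover such nonlinear devices as well.

\section{Minimal Sampling Rate}\label{sec:lower}

We begin with the cost of sampling at, or barely above, the rate of innovation.

\begin{theorem}\label{thm:lower}
Let $\tau\ge4M$, and let $S$ be any sampler with $N=2M+r$ samples. If $r<0$, then $S$ is not stable. If $r=0$, then
\begin{equation}\label{eq:exp}
\kappa(S)\ge c_g\,2^{M/2}.
\end{equation}
If $r\ge1$, then
\begin{equation}\label{eq:poly}
\kappa(S)\ge \frac{c_g}{3}\left(\frac{M}{4r}\right)^{1/6}.
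\end{equation}
\end{theorem}

The main point is \eqref{eq:exp}. Because delays move continuously, a stable sampler with $N=2M$ is forced to have maximal minors of one sign. These minors obey the octahedron recurrence \cite{speyer}, which produces exponential growth. The bound \eqref{eq:poly} follows from a packing argument familiar in compressed sensing \cite{fr}.

\begin{proof}
Assume that $S$ is stable and put $\bpsi(t)=S(g(\cdot-t))$, a continuous function of $t$. A separated stream of $2M$ pulses is a difference of two members of $\XX_{M,\tau}$. By \eqref{eq:riesz} and \eqref{eq:stable}, any $2M$ separated delays satisfy
\begin{equation}\label{eq:cols}
\alpha'\|\ba\|\le\Big\|\sum_m a_m\bpsi(t_m)\Big\|\le\beta'\|\ba\|,
\end{equation}
where $\kappa'=\beta'/\alpha'=\kappa(S)/c_g$. In particular, $r\ge0$.

Let $r=0$. The increasing separated $2M$-tuples in $[0,\tau]$ form a convex set, on which $\det[\bpsi(t_1)\cdots\bpsi(t_{2M})]$ never vanishes. We may therefore assume that this determinant is positive. If two tuples differ in one delay, Cramer's rule and \eqref{eq:cols} show that the ratio of their determinants is at most $\kappa'$.

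Split the integers $0,\dots,4M-1$ into four consecutive groups of sizes $2M-1$, $M$, $1$ and $M$. Given $\bk=(k_1,\dots,k_4)$ with sum $2M$, take as delays the first $k_a$ integers of group $a$, and let $\lambda(\bk)$ be the logarithm of the determinant. For $0\le i,j<M$ put
\begin{equation}
\bk_{ij}=(i+j,\;M-1-j,\;0,\;M-1-i).
\end{equation}
Write $\lambda_{ab}=\lambda(\bk_{ij}+\be_a+\be_b)$, where the $\be_a$ are the unit vectors. The three-term Pl\"ucker relation reads
\begin{equation}
e^{\lambda_{13}+\lambda_{24}}=e^{\lambda_{12}+\lambda_{34}}+e^{\lambda_{14}+\lambda_{23}} .
\end{equation}
The arithmetic-geometric mean inequality then gives
\begin{align}\label{eq:oct}
2\log2\le{}&\big[(\lambda_{13}-\lambda_{12})-(\lambda_{34}-\lambda_{24})\big]\nonumber\\
&+\big[(\lambda_{13}-\lambda_{14})-(\lambda_{23}-\lambda_{24})\big].
\end{align}
The first bracket equals $D(\bk_{ij}+\be_1)-D(\bk_{ij}+\be_4)$, where $D(\bk)=\lambda(\bk+\be_3)-\lambda(\bk+\be_2)$ has modulus at most $\log\kappa'$. Since $\bk_{ij}+\be_1=\bk_{i+1,j}+\be_4$, its sum over $i$ telescopes and is at most $2\log\kappa'$. In the same way, $\bk_{ij}+\be_1=\bk_{i,j+1}+\be_2$, so the sum of the second bracket over $j$ is at most $2\log\kappa'$. Summing \eqref{eq:oct} over $i$ and $j$ yields $2M^2\log2\le4M\log\kappa'$, which is \eqref{eq:exp}.

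For \eqref{eq:poly} we may assume $1\le r\le M$. Reserve $2M-2r$ of the $4M$ integer delays, and project onto the orthogonal complement of their vectors $\bpsi(t)$. This complement has dimension $3r$. From the other delays, form $r$ groups of size $b=\lfloor2M/r\rfloor\ge M/r$.

Consider the $b^r$ ways to select one delay from each group. At most $2^rb^{r/2}$ selections differ from a given one in fewer than $r/2$ groups. A greedy choice therefore gives at least $(b/4)^{r/2}$ selections that pairwise differ in at least $r/2$ groups. Give the selected pulses unit amplitude. By \eqref{eq:cols}, the projected samples have norms at most $\beta'\sqrt r$ and mutual distances at least $\alpha'\sqrt r$. Comparing volumes gives $(b/4)^{r/2}\le(3\kappa')^{3r}$, which proves \eqref{eq:poly}.
\end{proof}

\section{Stable Sampling}\label{sec:sampler}

Our main result is that any fixed excess rate is enough.

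\begin{theorem}\label{thm:main}
Let $g$ satisfy \eqref{eq:g} and let $\epsilon>0$. There are constants $\tau_0$ and $0<\alpha\le\beta$, depending only on $g$ and $\epsilon$, with the following property. For all $\tau\ge\tau_0$ and $1\le M\le\tau+1$, there is a sampler with
\begin{equation}
N\le 2M+\epsilon\tau
\end{equation}
that satisfies \eqref{eq:stable} on $\XX_{M,\tau}$.
\end{theorem}

Together, Theorems~\ref{thm:lower} and~\ref{thm:main} give a sharp threshold. Fix $0<\rho\le1/2$ and let $\tau\to\infty$ with $2M/\tau\to\rho$ and $\tau\ge4M$. Then samplers with bounded condition number and a given limiting rate exist if and only if that rate exceeds $\rho$.

Fix an integer $B\ge\max\{2,54/\epsilon\}$, and let $n$ be the smallest perfect square with $nB\ge\tau+1$. For large $\tau$ we have $n\le2\tau/B$. From now on, $C$ denotes constants that may depend on $B$, and on $g$ where the pulse is involved, but never on $M$ or $\tau$.

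\subsection{Block Moments}

Let $\eta$ be a smooth function that equals $0$ on $(-\infty,-1]$ and $1$ on $[0,\infty)$. For $v=0,\dots,n-1$, define
\begin{equation}
\chi_v(t)=\eta(t-vB)-\eta(t-(v+1)B).
\end{equation}
These windows sum to $1$ on $[0,\tau]$. The window $\chi_v$ is supported in the block $I_v=[vB-1,(v+1)B]$, on which the local coordinate $u_v(t)=(t-vB)/B$ has modulus at most $1$.

If $\mu$ is separated and has at most $M$ atoms, then each $\mu_v=\chi_v\mu$ is separated. Together the $\mu_v$ have at most $M+n$ atoms, because each open overlap interval $(vB-1,vB)$ contains at most one delay.

Put $\Lambda=2B+4$. For $\nu$ supported in $I_v$, let $\bxi_v(\nu)\in\RN^\Lambda$ list the moments $\langle\nu,u_v^j\rangle$, $0\le j<\Lambda$. For general $\mu$, write $m_{v,j}=\langle\mu_v,u_v^j\rangle$, and let $\bxi\in\RN^{\Lambda n}$ be the concatenation of the vectors $\bxi_v(\mu_v)$. The next lemma is proved in Appendix~\ref{app:moments}.

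\begin{lemma}\label{lem:moments}
If each $\nu_v$ is a difference of two separated measures on $I_v$, then
\begin{equation}\label{eq:momlow}
\Big\|\sum_v\nu_v\Big\|_{-2}^2\le C\sum_v\|\bxi_v(\nu_v)\|^2 .
\end{equation}
For every distribution $\mu$ with $\|\mu\|_{-3}<\infty$ and every $j\ge0$,
\begin{equation}\label{eq:momup}
\sum_v|m_{v,j}|^2\le C(1+j)^6\|\mu\|_{-3}^2 .
\end{equation}
\end{lemma}

\subsection{An Expanding Surface}

Identify the $n$ block indices with $\ZN_{\sqrt n}\times\ZN_{\sqrt n}$. Let $T_1,\dots,T_4$ be the permutations that send $(a,b)$ to $(a+2b,b)$, $(a+2b+1,b)$, $(a,b+2a)$ and $(a,b+2a+1)$, and let $T_{-\ell}=T_\ell^{-1}$. They define the $8$-regular Margulis--Gabber--Galil graph, whose second eigenvalue is at most $5\sqrt2$ \cite[Theorem~8.2]{hlw}. Hence any real numbers $y_v$ with mean $\bar y$ satisfy
\begin{equation}\label{eq:gap}
(8-5\sqrt2)\sum_v(y_v-\bar y)^2\le\sum_{\ell=1}^4\sum_v(y_{T_\ell v}-y_v)^2 .
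\end{equation}

For $\ell=\pm1,\dots,\pm4$, let $D_\ell$ be the open unit disc centered at the real point $10\ell$, and let
\begin{equation}
\gamma_\ell(z)=10\ell-\frac1{z+10\ell}.
\end{equation}
Then $\gamma_{-\ell}=\gamma_\ell^{-1}$. The map $\gamma_\ell$ sends the exterior of $D_{-\ell}$ onto $D_\ell$, and preserves arc length on the boundary circle.

Let $\Omega$ be the Riemann sphere with the eight discs removed. Take one copy of $\Omega$, called a \emph{sheet}, for each index $v$. Glue the point $z\in\partial D_{-\ell}$ of sheet $v$ to the point $\gamma_\ell(z)$ of sheet $T_\ell v$. The result is a compact connected Riemann surface $\Sigma$ with Euler characteristic $-6n$, that is, genus $3n+1$. Complex conjugation on every sheet is a symmetry of $\Sigma$. For a function $\Phi$ on $\Sigma$, we write $\Phi_v$ for its restriction to sheet $v$.

We use three standard facts \cite{forster}. A nonzero meromorphic function on $\Sigma$ has as many zeros as poles, and this number is its degree. A nonzero meromorphic differential has $6n$ more zeros than poles. Finally, for a divisor $\Delta$, the functions $U$ with $\operatorname{div}U+\Delta\ge0$ form a space of dimension at least $\deg\Delta-3n$ (Riemann's inequality).

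\subsection{The Sampler}

For $\|\mu\|_{-3}<\infty$ and $|z|>1$, set
\begin{equation}
f_v(z)=\sum_{j\ge0}m_{v,j}z^{-j-1}.
\end{equation}
If $\mu$ is atomic, then $f_v$ is rational. It has one simple pole for each atom of $\mu_v$, and these poles lie in $|z|\le1$.

We couple the blocks through the surface. Let $w=\gamma_{\ell_h}\cdots\gamma_{\ell_1}$ range over all reduced words, meaning that $\ell_{i+1}\ne-\ell_i$, including the empty word. Put $T_w=T_{\ell_h}\cdots T_{\ell_1}$ and define the Poincar\'e series
\begin{equation}\label{eq:series}
F_v(z)=\sum_w f_{T_wv}(w(z))\,w'(z).
\end{equation}

To check convergence, let $z$ be farther than $1/2$ from all eight centers. Then $\gamma_{\ell_1}(z)$ is within $2$ of $10\ell_1$, and so at least $8$ from the other centers. Each further letter of a reduced word therefore has derivative at most $1/64$ in modulus, and again lands within $2$ of its own center. Thus a word of length $h\ge1$ satisfies
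\begin{equation}\label{eq:words}
|w(z)|\ge8,\qquad |w'(z)|\le 64^{1-h}|z+10\ell_1|^{-2}.
\end{equation}
There are $8\cdot7^{h-1}$ such words. It follows that $F_v-f_v$ is holomorphic near $\Omega$ and is $O(z^{-2})$ at infinity. Moreover,
\begin{equation}\label{eq:sumw}
\sum_{w\ne\emptyset}\;\sup_{|z|\le5}|w'(z)|\le\frac8{25}\cdot\frac{64}{57}<0.36 .
\end{equation}
Reindexing \eqref{eq:series} gives $F_{T_\ell v}(\gamma_\ell(z))\gamma_\ell'(z)=F_v(z)$ near $\partial D_{-\ell}$. For atomic $\mu$, the expressions $F_v(z)\,dz$ therefore form a single meromorphic differential on $\Sigma$. Its only poles are those of the $f_v$ and at most a simple pole at each point at infinity.

Let $R(z)$ be the series \eqref{eq:series} with $f_v(z)=1/z$ for all $v$. The differential $R(z)\,dz$ has simple poles at $0$ and $\infty$ on each sheet and no others, so it has $8n$ zeros. By \eqref{eq:words} and \eqref{eq:sumw}, $|R(z)-1/z|\le0.045$ for $|z|\le5$, so none of the zeros lies in this disc. Define
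\begin{equation}
\Phi_v=F_v/R .
\end{equation}
If the measures $\mu_v$ have $K$ atoms in total, then $\Phi$ is a meromorphic function on $\Sigma$ with
\begin{equation}\label{eq:deg}
\deg\Phi\le K+8n .
\end{equation}
It has no poles in the annulus $2\le|z|\le5$ of any sheet, and it is real on the real axis. Since $F_v-f_v$ is holomorphic in $|z|\le5$, the moments can be read off as
\begin{equation}\label{eq:contour}
m_{v,j}=\frac1{2\pi\sqrt{-1}}\oint_{|z|=r}z^jR(z)\Phi_v(z)\,dz,
\end{equation}
for any $3\le r\le4$.

Now put
\begin{equation}\label{eq:kq}
k=\lceil M/n\rceil+9,\qquad q=2k+6 ,
\end{equation}
and note that $q\le2B+24$. Let $Z\subset\Sigma$ consist of the points $z_i=3+i/q$, $1\le i\le q$, on every sheet.

We also need a matrix $\bG\in\RN^{n\times\Lambda n}$ with $\|\bG\|\le3\sqrt\Lambda$ and
\begin{equation}\label{eq:rip}
0.6\|\bd\|^2\le\|\bG\bd\|^2\le1.4\|\bd\|^2
\end{equation}
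for all $\bd$ with at most $2s$ nonzero entries, where $s=\lfloor c_0n\rfloor$. If $c_0=c_0(\Lambda)>0$ is small and $n$ is large, a matrix of independent Gaussians with variance $1/n$ has these properties with high probability \cite[Chapter~9]{fr}. Fix such a matrix, and set
\begin{equation}
\delta=\min\{1/(3q),\;c_0/(4\Lambda)\}.
\end{equation}
For large $n$, any $2\delta n$ blocks then account for at most $s$ entries of $\bxi$.

The sampler for Dirac streams is the linear map
\begin{equation}
S_0\mu=(\Phi|_Z,\;\bG\bxi).
\end{equation}
It takes $(q+1)n\le2M+27n\le2M+\epsilon\tau$ real samples. By \eqref{eq:momup} and Minkowski's inequality, the numbers $\max_{|z|\ge2}|f_v(z)|$ have $\ell_2$ norm at most $C\|\mu\|_{-3}$. Since each $T_w$ is a permutation, \eqref{eq:sumw} and Minkowski's inequality give
\begin{equation}\label{eq:S0up}
\|S_0\mu\|\le C_1\|\mu\|_{-3},
\end{equation}
where $C_1$ depends only on $B$.

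For pulses, we first equalize up to a cutoff $\omega_0$, to be chosen below. Let $E$ be the filter with response $1/\hat g(\omega)$ for $|\omega|\le\omega_0$ and $0$ elsewhere. Our sampler is
\begin{equation}
S=S_0E .
\end{equation}

\subsection{The Size of a Meromorphic Function}

Consider the following $q+3$ annuli on each sheet. There are three large ones, $a\le|z|\le a+1$ for $a=2,3,4$. There are $q$ small ones, $1/(6q)\le|z-z_i|\le1/(3q)$. The discs $|z-z_i|\le1/(3q)$ are disjoint and lie in $2\le|z|\le5$.

\begin{lemma}\label{lem:circles}
Let $\Psi\not\equiv0$ be meromorphic on $\Sigma$ with degree at most $qn$. There is a number $\theta>0$ such that, on all but at most $\delta n$ sheets, each of these annuli contains a concentric circle on which
\begin{equation}
\theta/C\le|\Psi|\le C\theta .
\end{equation}
\end{lemma}

This is the only step that uses expansion. The number $\theta$ depends on $\Psi$, but the constant $C$ does not.

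\begin{proof}
We may assume that $\Psi$ is not constant. Equip each sheet with spherical area $dA$, and let $\theta$ be a median of $|\Psi|$. Let $\phi$ be $\log(|\Psi|/\theta)$ clipped to the interval $[-L,L]$. This is a Lipschitz function with median zero.

The Dirichlet integral is conformally invariant, and $\Psi$ takes each value $\deg\Psi$ times. Changing variables to $\zeta=\Psi/\theta$ gives
\begin{equation}
\int_\Sigma|\nabla\phi|^2=\deg\Psi\int_{e^{-L}<|\zeta|<e^L}\frac{d^2\zeta}{|\zeta|^2}\le4\pi Lqn .
\end{equation}
Appendix~\ref{app:poincare} deduces from \eqref{eq:gap} that
\begin{equation}\label{eq:poincare}
\int_\Sigma\phi^2\,dA\le C\int_\Sigma|\nabla\phi|^2 .
\end{equation}
Hence the numbers $J_v=\int_\Omega\phi_v^2\,dA+\int_\Omega|\nabla\phi_v|^2$ have sum at most $CLn$, with $C$ independent of $L$.

By averaging over the radius, each annulus of sheet $v$ contains a circle on which the integral of $\phi^2+|\nabla\phi|^2$ is at most $CJ_v$. The Sobolev inequality on that circle gives $\max\phi^2\le C'J_v$. The number of sheets with $C'J_v\ge L^2$ is at most $C''n/L$. Choose $L=C''/\delta$. On the remaining sheets $|\phi|<L$ on the selected circles, so the clipping is inactive there. The claim holds with constant $e^L$.
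\end{proof}

The next proposition is a robust form of the fact that a function with more zeros than poles vanishes.

\begin{proposition}\label{prop:key}
Let $\Psi$ be meromorphic on $\Sigma$, with degree at most $(q-1)n$ and no poles in $2\le|z|\le5$ on any sheet. Then all but at most $\delta n$ sheets satisfy
\begin{equation}
\max_{3\le|z|\le4}|\Psi_v(z)|\le\frac{C}{\sqrt n}\,\big\|\Psi|_Z\big\| .
\end{equation}
\end{proposition}

\begin{proof}
Assume $\Psi\not\equiv0$, and take $\theta$ and $C$ from Lemma~\ref{lem:circles}. Suppose that $\theta/C>\sqrt{3/n}\,\|\Psi|_Z\|$. Then $|\Psi|\ge\theta/C$ at no more than $n/3$ points of $Z$. The exceptional sheets contain at most $q\delta n\le n/3$ points of $Z$.

At every other point of $Z$, the modulus of $\Psi$ is smaller than its minimum on a small surrounding circle. By the minimum modulus principle, that circle encloses a zero. Thus $\Psi$ has at least $qn-2n/3$ zeros, which exceeds its degree.

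This contradiction shows that $\theta\le C\sqrt{3/n}\,\|\Psi|_Z\|$. On a sheet that is not exceptional, apply the maximum principle between the circles in $2\le|z|\le3$ and $4\le|z|\le5$. It gives $|\Psi_v|\le C\theta$ on $3\le|z|\le4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $x_1-x_2=g*\mu$, where $\mu$ is the difference of the two underlying measures. By \eqref{eq:deg}, the corresponding function $\Phi$ has degree at most $2(M+n)+8n\le(q-1)n$.

Proposition~\ref{prop:key} and \eqref{eq:contour} show that $\|\bxi_v(\mu_v)\|\le C\|S_0\mu\|/\sqrt n$ for all but $\delta n$ blocks. Hence $\bxi=\bxi'+\bxi''$, where $\bxi'$ has at most $s$ nonzero entries and $\|\bxi''\|\le C\|S_0\mu\|$. By \eqref{eq:rip},
\begin{equation}
\|\bxi'\|\le2\|\bG\bxi'\|\le2\|\bG\bxi\|+2\|\bG\|\|\bxi''\|\le C\|S_0\mu\| .
\end{equation}
Together with \eqref{eq:momlow}, this gives
\begin{equation}\label{eq:S0low}
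\|\mu\|_{-2}\le C_2\|S_0\mu\| ,
\end{equation}
where $C_2$ depends only on $B$.

It remains to account for the equalizer. For any $\nu$ with $\|\nu\|_{-2}<\infty$, the difference $\nu-E(g*\nu)$ is the part of $\nu$ at frequencies above $\omega_0$. Therefore \eqref{eq:S0up} implies
\begin{equation}\label{eq:model}
\|S_0\nu-S(g*\nu)\|\le\frac{C_1}{\omega_0}\|\nu\|_{-2}.
\end{equation}
Choose $\omega_0\ge2C_1C_2$. Then \eqref{eq:S0low}, \eqref{eq:model} and \eqref{eq:g} give
\begin{equation}\label{eq:Slow}
\|S(g*\mu)\|\ge\frac{\|\mu\|_{-2}}{2C_2}\ge\frac{\|g*\mu\|}{2C_2C_g}.
\end{equation}
Finally, $\hat g$ is continuous and nonzero, so $E$ is bounded on $L_2$. By \eqref{eq:S0up}, $\|Sx\|\le C_1\|E\|\|x\|$ for every $x\in L_2$. This proves \eqref{eq:stable}.
\end{proof}

\section{Iterative Recovery}\label{sec:recovery}

Stability implies that a global LS fit is robust, but such a fit is a nonconvex problem in $2M$ variables. We now show that it can be avoided.

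\begin{theorem}\label{thm:alg}
Let $S$ be the sampler of Theorem~\ref{thm:main}, with $\omega_0$ large enough in terms of $\epsilon$. Suppose that $x\in\XX_{M,\tau}$ and $\|\bc-Sx\|\le\sigma$, where $\sigma>0$ is known. Then $O(\log(2+\|\bc\|/\sigma))$ passes of the procedure below return an atomic measure $\tilde\mu$ with
\begin{equation}
\|g*\tilde\mu-x\|\le C\sigma .
\end{equation}
The constants depend only on $g$ and $\epsilon$.
\end{theorem}

A pass consists of one singular value decomposition, one linear program and one $\ell_1$ minimization, each in $O(\tau)$ variables. It also makes $O(\tau)$ local computations, each with a number of unknowns that does not depend on $M$ or $\tau$. We count operations over the reals and make no claim about bit complexity. The sampling kernels and a basis of the space $\LL$ below do not depend on the signal, and are regarded as precomputed.

Let $p=k+5$, and let $P$ be the divisor formed by the points $z=0$ of all sheets. Let $\LL$ be the real vector space of meromorphic functions that are real on the real axis and whose poles are bounded by $pP$. A nonzero member has at most $pn<qn$ zeros. We may therefore identify $\LL$ with a subspace of $\RN^{qn}$ by restriction to $Z$. Let $\Pi$ be the orthogonal projection onto $\LL^\perp$, and let $\odot$ denote the entrywise product.

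One pass takes an approximation $(\by,\by')$ of $S_0\mu=(\Phi|_Z,\bG\bxi)$ and a bound $\sigma'$ on its error. It proceeds as follows.

\begin{enumerate}
\item Compute the span $\mathcal V$ of the $n$ right singular vectors with smallest singular values of the map $U\mapsto\Pi(\by\odot U)$ on $\LL$.
\item Find a vertex $U$ of the polytope $\mathcal V\cap[-1,1]^{qn}$. Put $W=(I-\Pi)(\by\odot U)\in\LL$.
\item On each sheet, choose $r\in[3,4]$ to maximize $\min_{|z|=r}|U_v(z)|$. Evaluate \eqref{eq:contour} for $j<\Lambda$ with $W_v/U_v$ in place of $\Phi_v$. Collect the results in a vector $\bxi^0$.
\item Minimize $\|\bd\|_1$ subject to $\|\by'-\bG(\bxi^0+\bd)\|\le\sigma'$. Put $\bxi^1=\bxi^0+\bd$.
\item In each block, find the separated measure $\tilde\mu_v$ on $I_v$ whose moment vector is closest to the corresponding part of $\bxi^1$. Return $\tilde\mu=\sum_v\tilde\mu_v$.
\end{enumerate}

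The function $U$ plays the role of an annihilating filter. Taking a vertex in Step~2 prevents it from concentrating on a few sheets.

\begin{proposition}\label{prop:pass}
Let $\mu$ be separated, with at most $M$ atoms in $[0,\tau]$. If $\|(\by,\by')-S_0\mu\|\le\sigma'$, then one pass gives
\begin{equation}
\|\tilde\mu-\mu\|_{-2}\le C_3\sigma',
\end{equation}
where $C_3$ depends only on $B$.
\end{proposition}

\begin{proof}
Write $\by=\Phi|_Z+\be$. By \eqref{eq:deg}, the polar divisor $\Delta$ of $\Phi$ has degree at most $M+9n\le kn$. Riemann's inequality shows that the functions $U$ with $\operatorname{div}U+pP-\Delta\ge0$ form a space of dimension at least $2n$. This space is invariant under conjugation, so its real members form a subspace $\LL_0\subset\LL$ of real dimension at least $2n$.

For $U\in\LL_0$ we have $U\Phi\in\LL$, and hence $\Pi(\by\odot U)=\Pi(\be\odot U)$. This map on $\LL_0$ has Frobenius norm at most $\sigma'$, so at most $n$ of its singular values exceed $\sigma'/\sqrt n$. By the min-max principle,
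\begin{equation}
\|\Pi(\by\odot U)\|\le\frac{\sigma'}{\sqrt n}\|U\|,\qquad U\in\mathcal V .
\end{equation}

Let $U$ and $W$ be as in Step~2, and put $\Psi=U\Phi-W$. We have $\|U\|\le\sqrt{qn}$ and $\Psi|_Z=\Pi(\by\odot U)-\be\odot U$. Thus $\|\Psi|_Z\|\le(\sqrt q+1)\sigma'$. The poles of $\Psi$ are bounded by $pP+\Delta$, whose degree is at most $(2k+5)n=(q-1)n$. Proposition~\ref{prop:key} now gives
\begin{equation}\label{eq:Psi}
\max_{3\le|z|\le4}|\Psi_v(z)|\le C\sigma'/\sqrt n
\end{equation}
on all but $\delta n$ sheets.

Next we bound $U$ from below. Since $U$ is a vertex and $\dim\mathcal V=n$, it has modulus $1$ at $n$ or more points of $Z$. These points lie on at least $n/q>\delta n$ sheets. Apply Lemma~\ref{lem:circles} to $U$. One of these points lies on a sheet that is not exceptional, and the maximum principle on its small circle gives $C\theta\ge1$. So on all but $\delta n$ sheets, the circle chosen in Step~3 satisfies $|U_v|\ge C^{-2}$.

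Since $\Phi-W/U=\Psi/U$, this bound and \eqref{eq:Psi} control the error in Step~3. Outside at most $2\delta n$ blocks, all entries of $\bxi-\bxi^0$ are at most $C\sigma'/\sqrt n$ in modulus. The $\ell_1$ distance from $\bxi-\bxi^0$ to the vectors with $s$ nonzero entries is therefore at most $C\sigma'\sqrt n$.

We use the following theorem of Cand\`es \cite{candes}. Suppose that the restricted isometry constant of order $2s$ is below $\sqrt2-1$, as it is in \eqref{eq:rip}. Then the Euclidean error of $\ell_1$ minimization is at most a constant times the sum of the noise bound and $s^{-1/2}$ times this $\ell_1$ distance. Since $s=\lfloor c_0n\rfloor$, we obtain $\|\bxi^1-\bxi\|\le C\sigma'$.

In Step~5, the true measure $\mu_v$ is a candidate, so the fit at most doubles the moment error in each block. Applying \eqref{eq:momlow} to $\nu_v=\tilde\mu_v-\mu_v$ completes the proof.
\end{proof}

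\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Let $x=g*\mu$, and take $\omega_0\ge2C_1\max\{C_2,C_3\}$. Start from $\mu^0=0$. By \eqref{eq:Slow}, $\|\mu-\mu^0\|_{-2}\le\varrho_0$, where $\varrho_0=2C_2(\|\bc\|+\sigma)$.

Suppose that $\|\mu-\mu^i\|_{-2}\le\varrho_i$. Run one pass on the corrected data
\begin{equation}
\bc+S_0\mu^i-S(g*\mu^i),
\end{equation}
and call the output $\mu^{i+1}$. By \eqref{eq:model} with $\nu=\mu-\mu^i$, these data are within $\sigma'=\sigma+\varrho_i/(2C_3)$ of $S_0\mu$. Proposition~\ref{prop:pass} shows that we may take
\begin{equation}
\varrho_{i+1}=C_3\sigma+\varrho_i/2 .
\end{equation}
After $O(\log(2+\|\bc\|/\sigma))$ passes, $\varrho_i\le3C_3\sigma$. By \eqref{eq:g}, $\|g*\mu^i-x\|\le C_g\varrho_i$.
\end{proof}

\section{Application to Point Sources in the Plane}\label{sec:plane}

The poles of the functions $f_v$ did not need to be real. The same surface can therefore encode two-dimensional positions.

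Consider images $x=\sum_ma_mg(\cdot-t_m)$ with at most $M$ sources. The amplitudes are complex, and the positions $t_m\in[0,\tau]^2$ are at least $1$ apart. Assume that $g\in L_1(\RN^2)$ and $0<|\hat g(\omega)|\le C_g(1+|\omega|^2)^{-3/2}$. Such an image has $4M$ real parameters, which corresponds to $2M$ complex samples. No smaller number can give uniqueness when the square has room for $2M$ separated sources.

\begin{theorem}
For every $\epsilon>0$ and all large $\tau$, there is a complex linear sampler for this class with at most $2M+\epsilon\tau^2$ samples. It satisfies \eqref{eq:stable} and the recovery guarantee of Theorem~\ref{thm:alg}, with constants that depend only on $g$ and $\epsilon$.
\end{theorem}

\begin{proof}
We list the changes to Sections~\ref{sec:sampler} and~\ref{sec:recovery}. Use $n=\lceil(\tau+1)/B\rceil^2$ square blocks, with products of the one-dimensional windows. Identify $\RN^2$ with $\mathbb C$, and let $u_v(t)=(t-t_v^*)/(2B)$, where $t_v^*$ is the grid point of block $v$. Then $|u_v|\le1$ on the block. Let $\Lambda=O(B^2)$ be twice the largest number of separated sources in a block.

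The overlap strips have width $1$ and total length $O(Bn)$. They contain $O(Bn)$ sources, each counted at most four times. The measures $\mu_v$ therefore have at most $M'=M+C_0Bn$ atoms in total, with $C_0$ absolute. Use $M'$ in place of $M$ in \eqref{eq:kq}. Since a separated image has $O(B^2n)$ sources, we may assume that $M$ is of at most this order, so $q$ remains bounded in terms of $B$. The number of samples is $2M+O(\tau^2/B)$, which is at most $2M+\epsilon\tau^2$ for large $B$.

Replace the Sobolev indices $2$ and $3$ by $3$ and $4$. In the plane, $H^3$ embeds in $C^1$, and the proof of Lemma~\ref{lem:moments} applies with polynomials in the complex variable $u_v$. The exponent $6$ in \eqref{eq:momup} becomes $8$, which does not affect \eqref{eq:S0up}. Lemma~\ref{lem:circles} and Proposition~\ref{prop:key} are unchanged.

In the algorithm, take $\LL$ to be the full complex space. In Step~2, bound the real and imaginary parts by $1$. A vertex then has at least $n$ entries of modulus at least $1$, and none above $\sqrt2$. Apply Step~4 to real and imaginary parts separately. The remaining estimates change only by constant factors.
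\end{proof}

\section{Conclusion}

We showed that the rate of innovation is the exact threshold for sampling pulse streams with a bounded condition number. Any fixed excess rate gives stability that is uniform in the number of pulses and in their arrangement, together with a recovery algorithm. At the threshold itself, every linear sampler is exponentially ill-conditioned.

Several questions remain. Our upper bound on the condition number as a function of $\epsilon$ is far from the lower bound \eqref{eq:poly}. The matrix $\bG$ is chosen at random, and pulses whose spectrum has zeros are not covered. The lower bounds use amplitudes of both signs, and we do not know their sharp form for positive amplitudes.

\appendices

\section{Proof of Lemma~\ref{lem:moments}}\label{app:moments}

The measure $\nu_v$ has at most $\Lambda$ atoms. Among any three of them, two belong to the same separated measure and are at least $1$ apart. Pairing atoms at distance less than $1/2$ therefore splits them into groups of size one or two, with different groups at least $1/2$ apart.

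Let $\varphi$ be a test function, and work in the coordinate $u=u_v$. For a group $J$, let $Q_J(u)$ be the product of the factors $u-u'$ over all atoms $u'$ outside $J$. On $J$, $|Q_J|$ is bounded below by a constant depending only on $B$. Let $\ell_J$ be the polynomial of degree less than $|J|$ that agrees with $\varphi/Q_J$ on $J$.

The slope of $\ell_J$ is a first divided difference of $\varphi/Q_J$. By the product rule for divided differences, the coefficients of $\ell_J$ are at most $C\|\varphi\|_{C^1(I_v)}$. The polynomial $\sum_J\ell_JQ_J$ has degree less than $\Lambda$ and agrees with $\varphi$ at all atoms. Consequently,
\begin{align}
|\langle\nu_v,\varphi\rangle|&\le C\|\bxi_v(\nu_v)\|\,\|\varphi\|_{C^1(I_v)}\nonumber\\
&\le C\|\bxi_v(\nu_v)\|\,\|\varphi\|_{H^2(I_v)} .
\end{align}
The blocks have bounded overlap. Summing over $v$ and applying the Cauchy--Schwarz inequality proves \eqref{eq:momlow}.

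Next, $\|\chi_vu_v^j\|_{H^3}\le C(1+j)^3$ because $|u_v|\le1$ on $I_v$. By bounded overlap, any numbers $b_v$ satisfy
\begin{equation}
\Big\|\sum_vb_v\chi_vu_v^j\Big\|_{H^3}^2\le C(1+j)^6\sum_v|b_v|^2 .
\end{equation}
The bound \eqref{eq:momup} is the dual of this inequality.

\section{Proof of the Poincar\'e Inequality \eqref{eq:poincare}}\label{app:poincare}

Let $y_v$ be the mean of $\phi$ on sheet $v$, and let $E_v=\int_\Omega|\nabla\phi_v|^2$. The domain $\Omega$ is fixed and connected, and has smooth boundary. Its Poincar\'e inequality gives
\begin{equation}
\int_\Omega(\phi_v-y_v)^2\,dA\le CE_v .
\end{equation}
By the trace inequality, the mean of $\phi_v$ on each boundary circle differs from $y_v$ by at most $C\sqrt{E_v}$. The gluing preserves arc length, so two glued circles have the same mean. Hence
\begin{equation}
(y_{T_\ell v}-y_v)^2\le C(E_v+E_{T_\ell v}).
\end{equation}
By \eqref{eq:gap}, $\sum_v(y_v-\bar y)^2\le C\sum_vE_v$, and therefore
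\begin{equation}
\int_\Sigma(\phi-\bar y)^2\,dA\le C\sum_vE_v .
\end{equation}
Since zero is a median of $\phi$, we have $|\phi-\bar y|\ge|\bar y|$ on at least half of the area of $\Sigma$. Thus $\int_\Sigma\bar y^2\,dA\le2\int_\Sigma(\phi-\bar y)^2\,dA$, and \eqref{eq:poincare} follows with an absolute constant.

\end{document}
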